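# A short proof that free extensions of effective subshifts are sofic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbieri, Sablik and Salo proved that if $H$ is a finitely generated group with decidable word problem and $N$ is a non-amenable group, then the free extension to $H\times N$ of every effectively closed $H$-subshift is sofic. We give a short proof whose only outside ingredients are the universality of counter machines and Tarski's characterization of non-amenability. The proof does not use the hypothesis on the word problem, which answers a question of the same authors.

## 1. Introduction

Let $A$ be a finite alphabet and $H$ a group with a finite symmetric generating set $S$. A *pattern coding* is a finite list $p=((w_1,a_1),\dots,(w_r,a_r))$ with $w_j\in S^*$ and $a_j\in A$. It *occurs* in $x\in A^H$ at $h\in H$ if $x(hw_j)=a_j$ for all $j$. A subshift $X\subseteq A^H$ is *effectively closed by patterns* if there is a recursively enumerable set $\mathcal C$ of pattern codings such that $X$ consists of the configurations in which no member of $\mathcal C$ occurs. When $H$ has decidable word problem, these are exactly the subshifts called *effectively closed* in [3, §2.3].

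For a group $G$, a *subshift of finite type* (SFT) is a set of the form
$$\{z\in D^G:(z(gf))_{f\in F}\in P\text{ for all }g\in G\},$$
where the alphabet $D$ and the *window* $F\subseteq G$ are finite and $P\subseteq D^F$. A subshift is *sofic* if it is the image of an SFT under a continuous shift-equivariant map. The *free extension* of $X\subseteq A^H$ to $H\times N$ is
$$\widetilde X=\{x\in A^{H\times N}: x(\cdot,n)\in X\text{ for all }n\in N\}.$$

**Theorem.** *Let $H$ be any finitely generated group and $N$ any non-amenable group. If $X\subseteq A^H$ is effectively closed by patterns, then its free extension to $H\times N$ is sofic.*

### Previous work

Barbieri, Sablik and Salo [3, Theorem 1.2] proved this when $H$ has decidable word problem, and asked whether that hypothesis can be dropped [3, Question 7.1]. I know of no other proof. The recent paper [1, Theorem 2.38] quotes consequences of their theorem with the hypothesis still in place.

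The proof in [3] attaches a binary tree to every element of $N$ and starts a separate Turing machine at every element of $H$. The tapes lie along a translation-like action of $\mathbb Z$, supplied by a theorem of Seward. Each machine reads the configuration by growing "tentacles" in $H$. A schedule of branchings and waiting times keeps different tapes and tentacles apart. The word problem is used to keep a tentacle from hitting itself.

### What is new

The proof below is new, and so is the case of the theorem in which $H$ has undecidable word problem. We run **one** machine for a whole copy of $H$, so there are no collisions to prevent.

- The machine looks for a forbidden pattern at all positions at once, by translating and filtering a single subset of $H$.
- It has counters instead of a tape. The value $m$ is stored as a $\{0,1\}$-valued function on $H$ of density $2^{-m}$.
- Its history is a one-sided sequence of configurations on $H$, so $N$ only has to supply disjoint rays.

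Trees, tapes, tentacles, the schedule and Seward's theorem are no longer needed, and no earlier simulation theorem is used. The SFT is given by the table in §4 and three rules in §5.

Three ideas are borrowed. Representing numbers by densities, and checking linear relations between them with bounded carries, is Kari's method [6]. Extracting disjoint rays from a paradoxical decomposition comes from [2]. Running a one-dimensional construction along a field of directions stored in the configuration is as in Jeandel [5] and in [3], although our paths are allowed to merge.

### The two classical facts used

**Fact A** (Minsky [7, Chapter 11]). *Every computable function $f\colon\mathbb N\to\mathbb N$ is computed by a finite program with finitely many $\mathbb N$-valued counters and instructions of three kinds:*

- *add 1 to counter $i$ and go to instruction $q$;*
- *if counter $i$ is 0 go to $q$, and otherwise subtract 1 from it and go to $q'$;*
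- *halt.*

*Started with $j$ in an input counter and 0 in the others, the program halts with $f(j)$ in an output counter.*

**Fact B** (Tarski; see [4, Theorem 4.9.2]). *If $N$ is a non-amenable group, there are a finite set $K\subseteq N$ and injections $\alpha,\beta\colon N\to N$ with disjoint images such that $\alpha(n),\beta(n)\in nK$ for all $n$.*

Fact B is often stated as the existence of a two-to-one surjection $N\to N$ of bounded displacement. Then $\alpha(n)$ and $\beta(n)$ are the two preimages of $n$. The group $N$ need not be countable.

### Trivial cases

If $H$ is finite or $\mathcal C$ is empty, then $\widetilde X$ is itself an SFT. So from now on $H$ is infinite, and $p_0,p_1,\dots$ is a computable enumeration of $\mathcal C$, with repetitions allowed.

## 2. Testing all positions at once

Let $\Sigma=S\sqcup A\sqcup\{\#\}$. Given $x\in A^H$, we read a word over $\Sigma$ as a list of commands acting on a set $E\subseteq H$, which is initially $H$:

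- $s\in S$: replace $E$ by $Es$.
- $a\in A$: replace $E$ by $E\cap x^{-1}(a)$.
- $\#$: check that $E=\varnothing$, then reset $E$ to $H$.

We say that $x$ *passes* the word if every check succeeds.

For a coding $p=((w_1,a_1),\dots,(w_r,a_r))$, put
$$\widehat p=w_1a_1w_1^{-1}\;w_2a_2w_2^{-1}\cdots w_ra_rw_r^{-1}\,\#,$$
where $w^{-1}$ is the formal inverse of the word $w$. The infinite word
$$\omega=\widehat{p_0}\,\widehat{p_1}\,\widehat{p_2}\cdots\in\Sigma^{\mathbb N}$$
is computable.

**Lemma 1.** *A configuration $x\in A^H$ lies in $X$ if and only if it passes $\omega$.*

*Proof.* The commands $waw^{-1}$ replace $E$ by
$$\bigl(Ew\cap x^{-1}(a)\bigr)w^{-1}=\{h\in E:x(hw)=a\}.$$
Each block $\widehat{p_j}$ starts with $E=H$. So when its final $\#$ is reached, $E$ is the set of positions at which $p_j$ occurs in $x$. ∎

## 3. A program that prints the commands

There is a counter program, with additional instructions "print $\sigma$" for $\sigma\in\Sigma$, which starts with all counters at 0, runs forever, and prints $\omega$. To build it, number the letters of $\Sigma$ and apply Fact A to the function $j\mapsto\omega_j$. Keep $j$ in a new counter and repeat the following loop: copy $j$ to the input counter, compute $\omega_j$, print the corresponding letter, clear all counters except $j$, and add 1 to $j$.

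Let $k$ be the number of counters. We view the program as its flowchart, a finite directed graph with a start vertex. Each vertex has either

- one outgoing edge, labelled $\mathsf{inc}_i$ or $\mathsf{print}\ \sigma$, or
- two outgoing edges, labelled $\mathsf{zero}_i$ and $\mathsf{dec}_i$ for the same $i\in\{1,\dots,k\}$.

For an infinite path $e_0,e_1,\dots$ from the start vertex, let $m_i(t)$ be the number of $\mathsf{inc}_i$ edges minus the number of $\mathsf{dec}_i$ edges among $e_0,\dots,e_{t-1}$. Consider the following condition, for all $i$ and $t$:
$$m_i(t)\ge 0,\qquad\text{and}\qquad m_i(t)=0\ \text{ if $e_t$ is labelled }\mathsf{zero}_i. \tag{1}$$
At each branching, (1) allows exactly one of the two edges. So exactly one infinite path satisfies (1). This path is the *run* of the program, and its print labels spell $\omega$.

## 4. Running the program by local rules

A *row* is a tuple $y=(e,x,d,E,u_1,\dots,u_k,c)$ consisting of

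- an edge $e$ of the flowchart,
- an *input* $x\colon H\to A$,
- a *direction field* $d\colon H\to S$,
- a set $E\subseteq H$,
- *counters* $u_1,\dots,u_k\colon H\to\{0,1\}$ and a *carry* $c\colon H\to\{0,1\}$.

Given $d$, define for $f\colon H\to\mathbb Z$
$$\nabla f(h)=f(h\,d(h))-f(h).$$

A row is *initial* if $e$ leaves the start vertex, $E=H$, and $u_i\equiv1$ for all $i$.

For rows $y$ and $y'=(e',x',d',E',u_1',\dots,u_k',c')$, write $y\to y'$ if the following hold. The edge $e'$ starts where $e$ ends. The line of the table for the label of $e$ is satisfied. Each of $x',d',E',u'_1,\dots,u'_k$ that does not appear in that line equals its unprimed version.

| Label of $e$ | Condition |
|---|---|
| $\mathsf{inc}_i$ | $u_i-2u_i'=\nabla c$ |
| $\mathsf{dec}_i$ | $u_i'-2u_i=\nabla c$ |
| $\mathsf{zero}_i$ | $u_i\equiv 1$ |
| $\mathsf{print}\ s$, for $s\in S$ | $E'=Es$ |
| $\mathsf{print}\ a$, for $a\in A$ | $E'=E\cap x^{-1}(a)$ |
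| $\mathsf{print}\ \#$ | $E=\varnothing$ and $E'=H$ |

A *certificate* for $x\in A^H$ is an infinite sequence of rows $y_0\to y_1\to\cdots$ such that $y_0$ is initial and has input $x$.

To construct certificates we need one good direction field. A Busemann function provides it.

**Lemma 2.** *There are $b\colon H\to\mathbb Z$ and $d\colon H\to S$ such that $b(h\,d(h))=b(h)+1$ for all $h\in H$.*

*Proof.* Let $\rho$ be the distance in the Cayley graph with edges $\{h,hs\}$, $s\in S$. As $H$ is infinite, we can choose distinct elements $g_1,g_2,\dots$ of $H$. Put
$$b_j(h)=\rho(1,g_j)-\rho(h,g_j).$$
Since $|b_j(h)|\le\rho(1,h)$ and $H$ is countable, some subsequence of $(b_j)$ converges pointwise to a function $b\colon H\to\mathbb Z$. Given $h$, choose $j$ such that $g_j\ne h$ and $b_j=b$ on $\{h\}\cup hS$. Let $d(h)$ be the first step of a shortest path from $h$ to $g_j$. This step increases $b_j$ by 1, so it increases $b$ by 1. ∎

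**Proposition 3.** *A configuration $x\in A^H$ has a certificate if and only if $x\in X$.*

*Proof.* **Suppose $y_0\to y_1\to\cdots$ is a certificate for $x$.** All its rows have input $x$ and share one direction field $d$. Their edges $e_0,e_1,\dots$ form a path from the start vertex. We show that this path is the run.

Put $h_0=1$ and $h_{j+1}=h_j\,d(h_j)$; these points need not be distinct. For $u\colon H\to\{0,1\}$ define the density
$$\mu(u)=\limsup_{L\to\infty}\frac1L\sum_{j<L}u(h_j)\in[0,1].$$
If $u,v,c\colon H\to\{0,1\}$ satisfy $u-2v=\nabla c$, then by telescoping
$$\sum_{j<L}u(h_j)-2\sum_{j<L}v(h_j)=c(h_L)-c(h_0)\in\{-1,0,1\},$$
so $\mu(u)=2\mu(v)$. Thus an $\mathsf{inc}_i$ edge halves $\mu(u_i)$, a $\mathsf{dec}_i$ edge doubles it, and every other edge leaves it unchanged. Initially $\mu(u_i)=1$. Hence in the row $y_t$ we have
$$\mu(u_i)=2^{-m_i(t)}.$$
Since $\mu\le1$, it follows that $m_i(t)\ge0$. If $e_t$ is labelled $\mathsf{zero}_i$, then $u_i\equiv1$ in $y_t$, so $m_i(t)=0$. This proves (1).

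The path is therefore the run, and it prints $\omega$. The last three lines of the table now say that $x$ passes $\omega$. By Lemma 1, $x\in X$.

**Conversely, suppose $x\in X$.** Take $b$ and $d$ from Lemma 2. For $m\ge0$ define functions on $H$ by
$$U_m=\nabla\lfloor b/2^m\rfloor=\Bigl\lfloor\frac{b+1}{2^m}\Bigr\rfloor-\Bigl\lfloor\frac{b}{2^m}\Bigr\rfloor,
\qquad
C_m=\Bigl\lfloor\frac{b}{2^m}\Bigr\rfloor-2\Bigl\lfloor\frac{b}{2^{m+1}}\Bigr\rfloor.$$
Both take values in $\{0,1\}$. As $\nabla$ is linear,
$$U_0\equiv1\qquad\text{and}\qquad U_m-2U_{m+1}=\nabla C_m. \tag{2}$$

Let $e_0,e_1,\dots$ be the run. Define the row $y_t$ as follows.

- Its edge is $e_t$, its input is $x$, and its direction field is $d$.
- Its set $E$ is obtained from $H$ by executing the commands printed by $e_0,\dots,e_{t-1}$.
- Its counters are $u_i=U_{m_i(t)}$.
- Its carry is $C_m$ if $e_t$ changes a counter from $m$ to $m+1$ or from $m+1$ to $m$. Otherwise its carry is 0.

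Then $y_0$ is initial. The first three lines of the table hold by (1) and (2). The last three hold because $x$ passes $\omega$, by Lemma 1. So $(y_t)$ is a certificate for $x$. ∎

**Locality.** Identify $E$ with its indicator function, and write the edge $e$ at every point of $H$. A row is then an element of $B^H$ with constant first coordinate, where
$$B=\{\text{edges}\}\times A\times S\times\{0,1\}^{k+2}$$
is a finite alphabet. Call a condition on a tuple of configurations on $H$ *local* if it says that, for every $h\in H$, their symbols at $h$ and at $hs$ ($s\in S$) satisfy one fixed relation.

Being constant is local, because $S$ generates $H$. Each line of the table is local. For example, $E'=Es$ says that $h\in E\Leftrightarrow hs\in E'$ for all $h$. The line that applies can be read off at any $h$. Hence the conditions "$y$ is a row", "$y$ is an initial row with input $x$", and "$y,y'$ are rows with $y\to y'$" are all local.

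## 5. Proof of the theorem

Take $K,\alpha,\beta$ from Fact B. Consider configurations on $H\times N$ over the finite alphabet
$$A\times K\times K\times(B\sqcup\{*\}).$$
Write $(x_n,\kappa_n,\lambda_n,z_n)$ for the restriction of such a configuration to $H\times\{n\}$, viewed as four functions on $H$. The pointer $\kappa_n$ will locate the first row of a certificate for $x_n$, and $\lambda_n$ will locate the row that follows $z_n$.

Let $Z$ be the set of configurations that satisfy the following rules for every $n\in N$.

- **(R1)** The functions $\kappa_n$ and $\lambda_n$ are constant, and we identify them with their values in $K$. The function $z_n$ is either a row or identically $*$.
- **(R2)** $z_{n\kappa_n}$ is an initial row with input $x_n$.
- **(R3)** If $z_n$ is a row, then $z_{n\lambda_n}$ is a row and $z_n\to z_{n\lambda_n}$.

**$Z$ is an SFT.** Rule (R1) is checked by comparing each site $(h,n)$ with the sites $(hs,n)$, $s\in S$. Given (R1), the symbol at $(h,n)$ determines $\kappa_n$, $\lambda_n$, and whether $z_n$ is a row. By locality, (R2) and (R3) can then be checked with the window $(S\cup\{1\})\times(K\cup\{1\})$.

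Let $\pi\colon Z\to A^{H\times N}$ be the projection to the first coordinate. It is continuous and shift-equivariant, so it remains to show that $\pi(Z)=\widetilde X$.

**$\pi(Z)\subseteq\widetilde X$.** Take a point of $Z$ and $n\in N$. Put $n_0=n\kappa_n$ and $n_{t+1}=n_t\lambda_{n_t}$. By (R2) and (R3), $z_{n_0}\to z_{n_1}\to\cdots$ is a certificate for $x_n$. So $x_n\in X$ by Proposition 3.

**$\widetilde X\subseteq\pi(Z)$.** The map $(n,t)\mapsto\beta^t(\alpha(n))$ from $N\times\mathbb N$ to $N$ is injective. Indeed, suppose $\beta^t(\alpha(n))=\beta^{t'}(\alpha(n'))$ with $t\le t'$. Since $\beta$ is injective, $\alpha(n)=\beta^{t'-t}(\alpha(n'))$. The images of $\alpha$ and $\beta$ are disjoint, so $t=t'$, and then $n=n'$.

Now let $x_n\in X$ be given for each $n\in N$. By Proposition 3, each $x_n$ has a certificate $y^n_0\to y^n_1\to\cdots$. Set
$$\kappa_n=n^{-1}\alpha(n),\qquad \lambda_n=n^{-1}\beta(n),\qquad z_{\beta^t(\alpha(n))}=y^n_t,$$
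and let $z_{n'}\equiv *$ for all remaining $n'\in N$. This is well defined by the injectivity just proved.

Rule (R1) is clear. Rule (R2) holds because $z_{\alpha(n)}=y^n_0$. Rule (R3) holds because $\beta$ sends the position of $y^n_t$ to the position of $y^n_{t+1}$. We have thus built a point of $Z$ that projects to $(x_n)_{n\in N}$.

Hence $\widetilde X=\pi(Z)$ is sofic. ∎

The hypothesis on the word problem can likewise be removed from [3, Corollary 6.1].

**Corollary.** *Under the hypotheses of the theorem, suppose that $N$ is also finitely generated. Then the trivial extension $\{x\in\widetilde X: x(h,n)\text{ does not depend on }n\}$ is sofic.*

*Proof.* Add to $Z$ the rule $x_n=x_{ng}$ for each $g$ in a finite generating set of $N$. The result is an SFT whose image under $\pi$ is the trivial extension. ∎
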